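# The exact successive-decoding rate region of the two-user Gaussian interference channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao, Tan, Avestimehr, Diggavi and Pottie asked for the largest sum-rate of the two-user Gaussian interference channel under Gaussian superposition coding and successive decoding. They solved a deterministic approximation of this problem. We solve the Gaussian problem itself, in closed form, for all positive gains and powers, with any number of layers and any decoding orders. We also determine the whole rate region, which under strong interference is an explicit polygon. Under weak interference we find the exact optimum for every limit on the numbers of layers. The proofs rest on an exact complementarity condition for the Gaussian channel, in which a layer occupies a half-strip of a plane.

## 1. The problem and previous work

Consider the channel
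$$Y_1=X_1+\sqrt a\,X_2+Z_1,\qquad Y_2=\sqrt b\,X_1+X_2+Z_2,$$
with unit-variance complex Gaussian noise, gains $a,b>0$, and power limits $P_1,P_2>0$. The channel is *weak* if $a,b<1$ and *strong* if $a,b>1$. Logarithms are natural, and we write
$$\gamma(z)=\log(1+z),\qquad M_1=1+P_1+aP_2,\qquad M_2=1+bP_1+P_2 .$$

We use the model of [1]. In a *scheme*, user $i$ superposes finitely many *layers* of total power at most $P_i$. A layer is an independent Gaussian codebook with a power $p>0$ and a rate $r>0$. Each receiver chooses its own order of all the layers. It decodes and cancels them in that order until it has all the layers of its own user. Each decoding step requires
$$r\le\log\frac{u}{u-gp}.\tag{1}$$
Here $g$ is the layer's power gain, and $u$ is the received power of the noise and all uncancelled layers, including this one.

Let $R_i$ be the total rate of user $i$. Let $\mathcal R$ be the closure of the set of pairs $(R_1,R_2)$ of all schemes, and put $C=\max_{\mathcal R}(R_1+R_2)$.

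The best previous results known to me are the following.

* Zhao et al. [1] replaced the channel by a deterministic model with "complementarity conditions". Their main theorem gives the optimal sum-rate of that model, which oscillates with the interference exponent. They also showed that, in that model, one layer too few reduces the sum-rate to that of a single user. For the Gaussian channel they proposed a power allocation (their Algorithm 2) and compared it numerically with upper bounds on the Han–Kobayashi sum-rate.
* Haghi and Khandani [2] gave explicit layered schemes for weak and strong channels. Under conditions on the powers, these attain the Gaussian Han–Kobayashi sum-rate or the sum-capacity. For other powers they bounded the loss.
* Fawzi and Savov [3] asked whether successive decoding always attains the Han–Kobayashi region. Wang et al. [4] gave a channel and an input distribution for which no finite rate-splitting scheme attains the simultaneous-decoding region.
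* Under mixed interference the sum-capacity is known, and one layer per user attains it [5].

The finite-power upper bounds in these works also hold for joint decoding. They therefore cannot determine $C$ when successive decoding is strictly worse.

## 2. Results

For a weak or strong channel define
$$\omega=\max\Big\{ab,\frac1{ab}\Big\},\qquad c_1=\frac{1-a}{1-ab},\qquad c_2=\frac{1-b}{1-ab},\qquad N_i=\log_\omega\Big(1+\frac{P_i}{c_i}\Big),$$
and, for integers $m\ge0$,
$$P_i^{(m)}=c_i\big(\omega^{(N_i-m)^+}-1\big).$$
Call the channel *$k$-balanced* if $N_1$ and $N_2$ both lie in $(k,k+1)$, where $k\ge0$ is an integer. In that case put $Q_i=P_i^{(k)}$.

**Theorem 1 (sum-rate).** The value $C$ is attained by a scheme, and is as follows.

(i) For a weak channel,
$$C=\begin{cases}k\log\omega+\gamma\Big(\dfrac{Q_1}{1+aQ_2}\Big)+\gamma\Big(\dfrac{Q_2}{1+bQ_1}\Big)&\text{if it is $k$-balanced},\\[2mm] \log\max\{M_1,M_2\}&\text{if it is not balanced.}\end{cases}$$

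(ii) For a strong channel,
$$C=\begin{cases}k\log\omega+\gamma(Q_1)+\gamma(Q_2)&\text{if it is $k$-balanced},\\ \log\min\{M_1,M_2\}&\text{if it is not balanced.}\end{cases}$$

(iii) If $a\ge1\ge b$, then
$$C=\gamma(P_1)+\min\Big\{\gamma\Big(\frac{aP_2}{1+P_1}\Big),\ \gamma\Big(\frac{P_2}{1+bP_1}\Big)\Big\}.$$
The case $b\ge1\ge a$ is symmetric.

The new part of Theorem 1 is the converse in (i) and (ii) for all powers. I claim no novelty for the achievability of these sum-rates, which follows the layering of [1, 2], although I have not compared formulas with [2] one by one. Part (iii) is known [5] and is included for completeness.

**Corollary 2 (symmetric channel).** Let $a=b=g\ne1$ and $P_1=P_2=P$. Put $M=1+P+gP$ and $\lambda=|\log g|$. Let $\Delta\in[0,\lambda]$ be the distance from $\log M$ to the nearest odd multiple of $\lambda$. Then
$$C=\log M+2\,\operatorname{sgn}(1-g)\,\log\frac{\cosh(\lambda/2)}{\cosh(\Delta/2)} .$$
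For $g<1$, Algorithm 2 of [1] is exactly optimal.

The curve in the main theorem of [1] is the high-power limit of this formula (Section 8). In the running example of [1], $g=0.17$ and $P=1000$, the formula gives $C\approx10.22$ bits. The Han–Kobayashi sum-rate reported there is $11.2$ bits.

**Theorem 3 (rate region).** Let $(a,b)\ne(1,1)$.

(i) $\mathcal R$ is the closure of the union of the polygons $\Pi(q)$, $q\in[0,P_1]\times[0,P_2]$, defined in (10).

(ii) For a strong channel, $\mathcal R$ is a single convex polygon. It consists of the pairs $R_1,R_2\ge0$ that satisfy
$$(n+1)R_1+nR_2\le(n+1)\gamma(P_1)+\sum_{m=0}^{n-1}(n-m)e_m\qquad(n=0,1,2,\dots)$$
and the same inequalities with the users exchanged. Here, with $v_m=\min\{b-1,P_2^{(m)}\}$,
$$e_m=\gamma\Big(\frac{v_m}{1+bP_1^{(m+1)}}\Big)-\gamma\Big(\frac{v_m}{1+bP_1^{(m)}}\Big)+\mathbf 1_{\{m=0\}}\,\gamma\Big(\frac{P_2}{1+bP_1}\Big).$$
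The polygon has edges of slopes $-(n+1)/n$ and $-n/(n+1)$ for every integer $n$ with $1\le n<\min\{N_1,N_2\}$.

Thus the number of edges grows without bound with the powers, whereas the capacity region has at most five sides [6]. In the excluded case $a=b=1$, $\mathcal R$ is the multiple-access pentagon [7].

**Theorem 4 (limited numbers of layers).** On a weak channel, allow user $i$ at most $L_i\ge1$ layers. The largest sum-rate is $C$ if the channel is $k$-balanced and $L_1,L_2\ge k+1$. In every other case it is exactly $\log\max\{M_1,M_2\}$.

So the all-or-nothing effect that [1] found in the deterministic model holds exactly in the weak Gaussian channel, symmetric or not.

## 3. Removing the decoding orders

This section applies to any number of users. Let $g_{ij}>0$ be the power gain from transmitter $i$ to receiver $j$, with $g_{jj}=1$ and unit noise.

Define the *deadline* of a layer by $d=p/(1-e^{-r})$. Then $d>p$ and $r=\log\frac d{d-p}$. Condition (1) becomes $u\le gd$.

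**Lemma 5.** Fix a receiver, and let $g_\ell$ be the gain of layer $\ell$ to it. The receiver has a valid order if and only if
$$1+\sum_{\ell\in\mathcal L}g_\ell p_\ell\le\max_{\ell\in\mathcal L}g_\ell d_\ell\tag{2}$$
for every set $\mathcal L$ of layers that contains a layer of its own user.

*Proof.* In a valid order, the first member of $\mathcal L$ is decoded while all of $\mathcal L$ is still uncancelled. This gives (2). Conversely, decode in decreasing order of $g_\ell d_\ell$, and at each step apply (2) to the set of uncancelled layers. ∎

This is Jackson's earliest-deadline rule [9] read backwards. A related greedy rule appears in [10].

The next result makes the problem linear once one number per receiver is fixed. Its idea of spreading power over interference levels comes from the multiple-access literature [7, 8].

Given thresholds $\tau_j\in[1,\infty]$, consider nondecreasing right-continuous functions $F_i:(0,\infty)\to[0,P_i]$ such that, for every $j$,
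$$F_j(u)=0\quad(u<\tau_j),\qquad 1+\sum_i g_{ij}F_i(u/g_{ij})\le u\quad(u\ge\tau_j).\tag{3}$$
Let $\mathcal F(\tau)$ be the set of resulting vectors $R_i=\int_0^\infty F_i(u)u^{-2}\,du$. This set is convex. It is also closed under decreasing a coordinate toward zero, since each $F_i$ may be scaled down.

**Proposition 6.** For any number of users, the closed successive-decoding region is the closure of $\bigcup_\tau\mathcal F(\tau)$.

*Proof.* Given a scheme, put
$$F_i(u)=\sum_{\ell\text{ of user }i}\operatorname{length}\big([d_\ell-p_\ell,d_\ell]\cap(0,u]\big).\tag{4}$$
Layer $\ell$ contributes $\int_{d_\ell-p_\ell}^{d_\ell}du/u=r_\ell$ to $\int F_i(u)u^{-2}du$. Let $\tau_j$ be the least value of $d_\ell-p_\ell$ among the layers of user $j$, or $\infty$ if there are none. Applying (2) to singletons gives $\tau_j\ge1$.

Fix $u>\tau_j$. The layers that contribute to the sum in (3) form the set $\mathcal L=\{\ell:g_\ell(d_\ell-p_\ell)<u\}$, which contains a layer of user $j$. Let $m$ attain the maximum in (2). If $g_md_m\le u$, then (3) follows from (2). Otherwise layer $m$ contributes only $g_mp_m-(g_md_m-u)$, and (3) again follows from (2). Continuity covers $u=\tau_j$.

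Conversely, suppose that (3) holds. Then $F_i(u)\le u-1$ for $u\ge1$. Put $u_n=(1+\varepsilon)^n$. For $1\le n\le N$, give user $i$ a layer with power $F_i(u_n)-F_i(u_{n-1})$ and deadline $u_n$, omitting layers of zero power.

If $\mathcal L$ contains a layer of user $j$, then $U=\max_{\mathcal L}g_\ell d_\ell\ge\tau_j$. The left side of (2) is at most $1+\sum_i g_{ij}F_i(U/g_{ij})\le U$. So these layers form a scheme.

Since $\log\frac d{d-p}\ge p/d$, user $i$ has rate at least $(1+\varepsilon)^{-1}\int_{(1,u_N]}dF_i(u)/u$. By integration by parts, this tends to $R_i$ as $N\to\infty$ and $\varepsilon\to0$. Rates in a scheme can always be lowered, which completes the proof. ∎

## 4. Exact complementarity conditions

We return to two users. Define
$$u_1(s,t)=1+s+at,\qquad u_2(s,t)=1+bs+t,$$
$$\varphi(s)=abs+a-1,\qquad \psi(t)=abt+b-1 .$$
These satisfy
$$u_1(\varphi(s),t)=a\,u_2(s,t),\qquad u_2(s,\psi(t))=b\,u_1(s,t).\tag{5}$$

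List the layers of user 1 by nondecreasing deadline $d_\ell$. Let $s_\ell$ be the total power of the first $\ell$ layers, with $s_0=0$. Define $\eta_\ell$ by $u_1(s_\ell,\eta_\ell)=d_\ell$. For user 2, with sorted deadlines $d'_m$, define cumulative powers $t_m$ in the same way, and define $\xi_m$ by $u_2(\xi_m,t_m)=d'_m$.

**Lemma 7.** Layers that obey the power limits form a scheme if and only if, for all $\ell,m\ge1$:

* (C0) $\eta_\ell\ge0$ and $\xi_m\ge0$;
* (C1) $t_m\le\eta_\ell$ or $s_\ell\le\varphi(\xi_m)$;
* (C2) $s_\ell\le\xi_m$ or $t_m\le\psi(\eta_\ell)$.

*Proof.* In (2), adding a layer that precedes a member of $\mathcal L$ in the same list increases the left side and does not change the right side. So only unions of initial segments matter.

At receiver 1 the conditions are therefore $1+s_\ell\le d_\ell$ and $u_1(s_\ell,t_m)\le\max\{d_\ell,ad'_m\}$. The first says $\eta_\ell\ge0$. The second is (C1), because $ad'_m=u_1(\varphi(\xi_m),t_m)$ by (5). Receiver 2 is symmetric. ∎

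Take two copies $V_1,V_2$ of the plane, with points written $[s,t]_1$ and $[s,t]_2$. Define a measure $\mu$ by
$$d\mu=\frac{a\,ds\,dt}{u_1(s,t)^2}\ \text{ on }V_1,\qquad d\mu=\frac{b\,ds\,dt}{u_2(s,t)^2}\ \text{ on }V_2 .$$
For $s,t\ge0$, direct integration in $V_1$ and $V_2$ respectively gives
$$\mu\big((s,s')\times(t,\infty)\big)=\log\frac{u_1(s',t)}{u_1(s,t)},\qquad \mu\big((s,\infty)\times(t,t')\big)=\log\frac{u_2(s,t')}{u_2(s,t)}.\tag{6}$$
Define a bijection $T$ of $V_1\sqcup V_2$ by
$$T[s,t]_1=[s,\psi(t)]_2,\qquad T[s,t]_2=[\varphi(s),t]_1 .$$
Both branches have Jacobian $ab$, so by (5) **$T$ preserves $\mu$**. Form a graph by joining each point $z$ to $Tz$.

To a scheme we assign the half-strips
$$H_\ell=(s_{\ell-1},s_\ell)\times(\eta_\ell,\infty)\subset V_1,\qquad H'_m=(\xi_m,\infty)\times(t_{m-1},t_m)\subset V_2 .$$
Put $A_1=\bigcup H_\ell$, $A_2=\bigcup H'_m$, and $A=A_1\cup A_2$. Also put
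$$D_1^0=(0,P_1)\times(0,\infty)\subset V_1,\qquad D_2^0=(0,\infty)\times(0,P_2)\subset V_2,\qquad D^0=D_1^0\cup D_2^0 .$$

**Lemma 8.** For every scheme, $\mu(A_i)=R_i$, and $A$ is an independent subset of $D^0$.

*Proof.* By (6), the measure of each half-strip is the rate of its layer. Condition (C0) gives $A\subset D^0$.

If $[s,t]_2\in H'_m$ and $[\varphi(s),t]_1\in H_\ell$, then $\eta_\ell<t<t_m$ and $\varphi(\xi_m)<\varphi(s)<s_\ell$. This contradicts (C1). Edges of the other kind are excluded by (C2). ∎

As in the deterministic analyses [1, 11], we now decompose the conflict graph into paths. Assume $(a,b)\ne(1,1)$, and let $D\subset D^0$ be a Borel set.

The components of the graph induced on $D$ are paths of uniformly bounded length. Indeed, a point $[s,t]_1\in D$ whose $T$-predecessor is in $D$ has $0<s<P_1$ and $0<t<P_2$, so $1<u_1<M_1$. The map $T^2$ multiplies $u_1$ by $ab$. If $ab=1$, it shifts $s$ by $a-1\ne0$. In either case only boundedly many consecutive steps are possible.

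A component $K$ has *type* $(n_1,n_2)$ if it has $n_i$ vertices in $V_i$. Necessarily $|n_1-n_2|\le1$. Define the measure $\nu$ of a set of components to be the $\mu$-measure of their first vertices. Since $T$ preserves $\mu$, last vertices give the same measure, and
$$\mu(S)=\int|S\cap K|\,d\nu(K)\qquad\text{for every Borel }S\subset D.\tag{7}$$
Write $\nu(n_1,n_2)$ for the measure of the components of type $(n_1,n_2)$.

We use one elementary fact about paths, together with its mirror image:

> (P) An independent set in a path of type $(n_1,n_2)$ has at most $n_1$ vertices, unless $n_2=n_1+1$ and the set consists of all the $V_2$-vertices.

Give weight $w_i\ge0$ to the vertices in $V_i$. By (P) if $w_1\ge w_2$, and by its mirror image otherwise, an independent set in $K$ has weight at most $\max\{w_1n_1,w_2n_2\}$. By (7) and Lemma 8, every scheme with $A\subset D$ therefore satisfies
$$w_1R_1+w_2R_2\le h_D(w):=\sum_{n_1,n_2}\nu(n_1,n_2)\max\{w_1n_1,w_2n_2\}.\tag{8}$$

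## 5. The rate region: proof of Theorem 3(i)

For $q=(q_1,q_2)\in[0,P_1]\times[0,P_2]$ define
$$\begin{aligned}O_1&=\{[s,t]_1:\ s\ge P_1,\ \text{or }t\le q_2,\ \text{or }(s\ge q_1\text{ and }\psi(t)\le0)\},\\ O_2&=\{[s,t]_2:\ t\ge P_2,\ \text{or }s\le q_1,\ \text{or }(t\ge q_2\text{ and }\varphi(s)\le0)\},\\ D(q)&=\big(\{[s,t]_1:s>0\}\setminus O_1\big)\cup\big(\{[s,t]_2:t>0\}\setminus O_2\big).\end{aligned}\tag{9}$$
Then $D(q)\subset D^0$. The number $q_i$ plays the role of the private power of user $i$. Put
$$\Pi(q)=\{R\in[0,\infty)^2:\ w_1R_1+w_2R_2\le h_{D(q)}(w)\ \text{for all }w\ge0\}.\tag{10}$$

The sum defining $h_{D(q)}$ is finite. Each coefficient is the measure of a finite union of rectangles, so it is computed by (6). The function $h_{D(q)}$ is piecewise linear, with breaks only in the directions $(n+1,n)$, $(n,n+1)$, and their limit $(1,1)$. Hence $\Pi(q)$ is a polygon, and the weights $(n+1,n)$ and $(n,n+1)$ with $n\ge0$ suffice in (10).

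### Converse

Given a scheme, take $q_1=\min\{P_1,\xi_1,\xi_2,\dots\}$ and $q_2=\min\{P_2,\eta_1,\eta_2,\dots\}$.

A point $[s,t]_1\in H_\ell$ has $0<s<P_1$ and $t>q_2$. If $s\ge q_1$, then $q_1=\xi_m<s_\ell$ for some $m$, and (C2) gives $\psi(t)>\psi(\eta_\ell)\ge t_m>0$. Thus $A_1\subset D(q)$, and symmetrically $A_2\subset D(q)$. By (8), the rate pair lies in $\Pi(q)$.

### Achievability

Fix $q$ and write $D=D(q)$. We show that the best choice on each component assembles into a scheme.

For two points in the same plane, write $[s,t]\preceq[s',t']$ if $s\le s'$ and $t\ge t'$. Both $T$ and $T^{-1}$ preserve this order. The set $O_1$ is upward closed, and $O_2$ is downward closed.

**Step 1. A point outside $D$ with a neighbour in $D$ lies in $O_1\cup O_2$.**

Suppose $[s,t]_1\notin D\cup O_1$. Then $s\le0$ and $t>q_2$. Both of its neighbours, $[s,\psi(t)]_2$ and $[\varphi^{-1}(s),t]_2$, then lie in $O_2$. The other plane is symmetric.

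Now fix $w_1\ge w_2\ge0$; the opposite case is symmetric. Call a component, and each of its points, *selected* if its type is $(n,n+1)$ with $w_2(n+1)\ge w_1n$. If this inequality holds for $n$, it holds for all smaller $n$.

**Step 2. If $z$ is selected, $z'\in D$ and $z\preceq z'$, then $z'$ is selected.**

Write the component of $z$ as $\{T^jz:j_-<j<j_+\}$. The two points $T^{j_\pm}z$ lie in $V_1$, so they lie in $O_1$ by Step 1. Hence $T^{j_\pm}z'\in O_1$. The component of $z'$ is therefore $\{T^jz':i_-<j<i_+\}$ with $j_-\le i_-<i_+\le j_+$.

Suppose that $T^iz'\in V_2$ for some $i\in\{i_-,i_+\}$. Then $j_-<i<j_+$, so $T^iz\in D$. But $T^iz'\in O_2$ by Step 1, which forces $T^iz\in O_2$. This is a contradiction.

So the component of $z'$ has both ends in $V_2$ and is no longer than that of $z$. It is therefore selected.

**Step 3. Some scheme attains $h_D(w)$.**

Let $S_2$ be the set of selected points of $D\cap V_2$. Let $S_1$ be the set of unselected points of $D\cap V_1$. Their union is independent, and (7) gives
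$$w_1\mu(S_1)+w_2\mu(S_2)=h_D(w).$$

By Step 2 and the monotonicity of $O_1$ and $O_2$, the set $S_1$ is downward closed within $\{s>0\}$, and $S_2$ is upward closed within $\{t>0\}$. Since components have bounded length, both sets are finite Boolean combinations of axis-parallel half-planes.

Up to null sets, $S_1$ and $S_2$ are thus finite unions of half-strips $H_\ell$ and $H'_m$, with
$$q_2\le\eta_1\le\eta_2\le\cdots,\qquad q_1\le\xi_1\le\xi_2\le\cdots,$$
and moreover
$$(0,s_\ell)\times(\eta_\ell,\infty)\subset S_1,\qquad(\xi_m,\infty)\times(0,t_m)\subset S_2.\tag{11}$$
These half-strips define layers within the power limits, with increasing deadlines $u_1(s_\ell,\eta_\ell)$ and $u_2(\xi_m,t_m)$.

Condition (C0) is clear. If (C1) failed, we could choose $t\in(\eta_\ell,t_m)$ and $s\in(\max\{0,\varphi(\xi_m)\},s_\ell)$. By (11), the adjacent points $[s,t]_1$ and $[\varphi^{-1}(s),t]_2$ would both lie in $S_1\cup S_2$, which is impossible. Condition (C2) is symmetric. By Lemma 7, the layers form a scheme with rates $\mu(S_1)$ and $\mu(S_2)$.

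**Step 4. The whole polygon lies in $\mathcal R$.**

We claim that the rate pair of every scheme from Step 3 lies in $\mathcal F(\tau)$, where $\tau=(1+aq_2,\,1+bq_1)$. Use the functions (4). By symmetry it suffices to check (3) at receiver 1.

Since $d_\ell-p_\ell=1+s_{\ell-1}+a\eta_\ell\ge\tau_1$, the function $F_1$ vanishes below $\tau_1$. Where $F_1(u)>0$, the inequality in (3) was proved in Proposition 6.

It remains to show that $1+at\le u$ when $u\ge\tau_1$ and $t=F_2(u/a)$. This is clear if $t\le q_2$. Otherwise choose $m$ with $t_{m-1}<t\le t_m$. Since $t_m>q_2$ and $S_2$ avoids $O_2$, (11) gives $\varphi(\xi_m)\ge0$. Since the $\xi$'s are nondecreasing, $F_2$ first reaches the value $t$ at $u_2(\xi_m,t)$. Hence
$$u\ge a\,u_2(\xi_m,t)=1+\varphi(\xi_m)+at\ge1+at .$$
This proves the claim.

As $w$ varies, Step 3 produces finitely many rate pairs, and they attain $h_D(w)$ for every $w\ge0$. By the separating-hyperplane theorem, every point of $\Pi(q)$ is dominated by a convex combination of them. Therefore $\Pi(q)\subset\mathcal F(\tau)\subset\mathcal R$. ∎

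## 6. Closed forms: proofs of Theorems 1 and 3(ii)

From now on $D=D^0$. Since $\mu(D_1^0)=\gamma(P_1)$, equations (7) and (8) give
$$C\le h_{D^0}(1,1)=\gamma(P_1)+\sum_{n\ge0}\nu(n,n+1).\tag{12}$$

For a weak or strong channel we use the coordinates
$$x=\log_\omega(1+s/c_1),\qquad y=\log_\omega(1+t/c_2),$$
and write points as $\langle x,y\rangle_i$. In these coordinates
$$D_1^0=\{0<x<N_1,\ y>0\},\qquad D_2^0=\{x>0,\ 0<y<N_2\}.$$
We have $\varphi(s)+c_1=ab(s+c_1)$ and $\psi(t)+c_2=ab(t+c_2)$. So $\varphi$ and $\psi$ become shifts by $-1$ in the weak case and by $+1$ in the strong case.

We also use two identities. The first is
$$M_1-M_2=(1-ab)c_1c_2\,(\omega^{N_1}-\omega^{N_2}).\tag{13}$$
The second holds for a $k$-balanced channel and follows from $c_1+ac_2=bc_1+c_2=1$:
$$u_i(Q_1,Q_2)=\omega^{-k}M_i.\tag{14}$$
Below, sets are described up to null sets, and we write $k=\lfloor N_1\rfloor$ and $f_i=N_i-k$.

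### Weak channels: converse

Read in the direction of increasing coordinates, the paths run
$$\cdots,\ \langle x-1,y\rangle_1,\ \langle x,y\rangle_2,\ \langle x,y+1\rangle_1,\ \langle x+1,y+1\rangle_2,\ \cdots$$
A point $\langle x,y\rangle_2\in D^0$ is the lower end of its component exactly when $x\le1$ or $x\ge N_1+1$.

The points of $E=\{x>N_1+1,\ 0<y<N_2\}$ are isolated. The map $T$ sends $E$ to $\{[s,t]_1:s>P_1,\ 0<t<P_2\}$, which has measure $\log\frac{M_1}{1+P_1}$. So
$$\gamma(P_1)+\mu(E)=\log M_1.\tag{15}$$

For $0<x<1$, the component has type $(n,n+1)$ exactly when $x+n-1<N_1\le x+n$ and $y+n<N_2$. Only $n=k$ and $n=k+1$ can occur. The corresponding lower ends form the sets
$$B_k=\{f_1<x<1,\ 0<y<f_2\},\qquad B_{k+1}=\{0<x<f_1,\ 0<y<f_2-1\}.\tag{16}$$

By exchanging the users we may now assume $N_1\ge N_2$, so that $M_1\ge M_2$ by (13). Then $B_{k+1}$ is empty, and (12) reads
$$C\le\log M_1+\mu(B_k).$$
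The set $B_k$ is nonempty exactly when the channel is $k$-balanced. In that case it is the rectangle $Q_1<s<(1-a)/(ab)$, $0<t<Q_2$ in $V_2$. By (6),
$$\mu(B_k)=\gamma\Big(\frac{Q_2}{1+bQ_1}\Big)-\gamma(aQ_2).$$
By (14), $\log M_1=k\log\omega+\log(1+Q_1+aQ_2)$. Adding these two expressions gives the upper bound in Theorem 1(i).

### Weak channels: achievability

With one layer per user, take $R_1=\gamma(P_1)$ and $R_2=\gamma(aP_2/(1+P_1))$. Receiver 1 decodes user 2 first. Receiver 2 treats user 1 as noise, which is valid because $a/(1+P_1)\le1/(1+bP_1)$. The sum-rate is $\log M_1$. Symmetrically, $\log M_2$ is attained.

For a $k$-balanced channel, use $k+1$ layers per user. For $1\le j\le k+1$, place $s_j=\xi_j$ at $x=f_1+j-1$, and place $t_j=\eta_j$ at $y=f_2+j-1$. Condition (C0) is clear. Condition (C1) says "$m\le\ell$ or $\ell\le m-1$", which is true, and (C2) is symmetric.

The two layers with $j=1$ have rates $\gamma(Q_1/(1+aQ_2))$ and $\gamma(Q_2/(1+bQ_1))$. For $j\ge2$ we have $s_{j-1}=\varphi(s_j)$ and $t_{j-1}=\psi(t_j)$. By (5) and (6), the two rates are then $\log\frac{u_1}{au_2}$ and $\log\frac{u_2}{bu_1}$, evaluated at $(s_j,t_j)$. They add up to $\log\omega$. This proves Theorem 1(i).

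### Strong channels

Here $\varphi(s)>0$ for $s\ge0$ and $\psi(t)>0$ for $t\ge0$, so $D(0,0)=D^0$. By (8) and Section 5, $\mathcal R=\Pi(0,0)$, and some scheme attains equality in (12).

The paths now run
$$\cdots,\ \langle x,y-1\rangle_1,\ \langle x,y\rangle_2,\ \langle x+1,y\rangle_1,\ \langle x+1,y+1\rangle_2,\ \cdots$$
A point $\langle x,y\rangle_2\in D^0$ is a lower end exactly when $y\le1$ or $x\ge N_1$. The points of $E'=\{x>N_1,\ 0<y<N_2\}$ are isolated, and $\mu(E')=\gamma(P_2/(1+bP_1))$.

For $x<N_1$ and $y<1$, the component has type $(m,m+1)$ exactly when $x+m<N_1\le x+m+1$ and $y+m<N_2$. These lower ends form the rectangle
$$B'_m=\big\{(N_1-m-1)^+<x<(N_1-m)^+,\ \ 0<y<\min\{1,(N_2-m)^+\}\big\}.$$
In the original coordinates this is $P_1^{(m+1)}<s<P_1^{(m)}$, $0<t<v_m$. By (6), $\nu(m,m+1)=e_m$. Hence
$$h_{D^0}(n+1,n)=(n+1)\gamma(P_1)+\sum_m(n-m)^+e_m ,$$
which gives the inequalities of Theorem 3(ii).

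For $1\le n<\min\{N_1,N_2\}$, the rectangle $B'_n$ has positive measure. The support function $h_{D^0}$ then has a break in the direction $(n+1,n)$, which gives an edge of slope $-(n+1)/n$. The other slopes follow by symmetry. This proves Theorem 3(ii).

For the sum-rate we may assume $N_1\le N_2$, so that $M_2\le M_1$ by (13). The rectangles $B'_m$ then tile $\{0<x<N_1,\ 0<y<1\}\setminus W$, where
$$W=\{0<x<f_1,\ f_2<y<1\}.$$
The full rectangle $\{0<x<N_1,\ 0<y<1\}$ has measure $\log\frac{1+bP_1}{1+P_1}$. Adding $\gamma(P_1)$ and $\mu(E')$ gives
$$C=\log M_2-\mu(W).$$
The set $W$ is nonempty exactly when the channel is $k$-balanced. In that case it is the rectangle $0<s<Q_1$, $Q_2<t<b-1$, and
$$\mu(W)=\log u_2(Q_1,Q_2)-\gamma(Q_1)-\gamma(Q_2).$$
With (14), this proves Theorem 1(ii).

For a $k$-balanced strong channel with $k\ge1$ we have $P_1>a-1$, so $(1+P_1)(1+P_2)>M_1$. The sum-capacity is then $\log\min\{M_1,M_2\}$ by [6]. Thus $\mu(W)>0$ is the exact loss of successive decoding.

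### Mixed channels

Let $a\ge1\ge b$. We use only Lemma 8, so $a=b=1$ is allowed.

Since $a\ge1$, the set $TA_2$ lies in $\{[s,t]_1:s>0,\ 0<t<P_2\}$. The union of this strip with $D_1^0$ has measure $\log M_1$, and $TA_2$ is disjoint from $A_1$. So $R_1+R_2\le\log M_1$.

Since $b\le1$, the map $T^{-1}$ sends $A_2\cap\{s<P_1\}$ into $D_1^0\setminus A_1$. The rest of $A_2$ has measure at most $\gamma(P_2/(1+bP_1))$. So $R_1+R_2\le\gamma(P_1)+\gamma(P_2/(1+bP_1))$.

One layer per user attains the smaller of these bounds: receiver 1 decodes user 2 first, and receiver 2 treats user 1 as noise. ∎

## 7. Limited numbers of layers: proof of Theorem 4

One layer per user attains $\log\max\{M_1,M_2\}$, which equals $C$ on an unbalanced channel. On a $k$-balanced channel, $k+1$ layers per user attain $C$. It remains to show that, on a $k$-balanced channel, a scheme with $R_1+R_2>\log\max\{M_1,M_2\}$ has at least $k+1$ layers for each user.

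By (7) and (15), the inequality $R_1+R_2>\log M_1$ implies that $|A\cap K|>n_1$ on a set of components of positive measure, none of them a singleton in $E$. By (P) and (16), there are $0<x<1$ and $y>0$ with
$$\langle x+j,\,y+j\rangle_2\in A_2\qquad(0\le j\le k).$$
Formulas (15) and (16) were derived without assuming $N_1\ge N_2$. So, symmetrically, $R_1+R_2>\log M_2$ gives $x'>0$ and $0<y'<1$ with
$$\langle x'+j,\,y'+j\rangle_1\in A_1\qquad(0\le j\le k).$$

Suppose that two of the latter points, with indices $j<j'$, lie in the same half-strip $H_\ell$. Let $H'_m$ be the half-strip containing $\langle x+j,y+j\rangle_2$. Use a hat to denote a value in logarithmic coordinates. Then
$$\hat s_\ell>x'+j'>j+1>x+j>\hat\xi_m,\qquad \hat t_m>y+j>j>y'+j-1>\hat\eta_\ell-1 .$$
Thus $s_\ell>\xi_m$ and $t_m>\psi(\eta_\ell)$, which contradicts (C2).

Hence user 1 has at least $k+1$ layers. By symmetry, so does user 2. ∎

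## 8. The symmetric channel

*Proof of Corollary 2.* Here $c_i=1/(1+g)$, $\omega=e^{2\lambda}$ and $N_i=\log M/(2\lambda)$. If $N_i$ is an integer, then $\Delta=\lambda$ and $C=\log M$, as claimed.

Otherwise the channel is $k$-balanced. Put $\delta=\log M-(2k+1)\lambda$, so that $|\delta|=\Delta$, and write $Q=Q_1=Q_2$. By (14), $1+(1+g)Q=e^{\lambda+\delta}$. It follows that $1+gQ$ (when $g<1$) and $1+Q$ (when $g>1$) are both given by
$$Z=\frac{1+e^\delta}{1+e^{-\lambda}}=e^{(\lambda+\delta)/2}\,\frac{\cosh(\delta/2)}{\cosh(\lambda/2)} .$$
Theorem 1 gives $C=\log M+\operatorname{sgn}(1-g)\,(\lambda+\delta-2\log Z)$, which is the stated formula.

Algorithm 2 of [1] repeatedly replaces the remaining power $P$ by $g^2P+g-1=\varphi(P)$, and stops when $P\le(1-g)/g^2$. In the balanced case this is the optimal allocation of Section 6. When $N_i$ is an integer it is the limit of that allocation as $P$ increases to the given value, so it is optimal by continuity. ∎

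**Relation to the main theorem of [1].** Let $P>1$ and $g=P^{\alpha-1}$ with $0\le\alpha<1$, and put $\beta=1-\alpha$. The deterministic symmetric rate $R(\alpha)$ found in [1] can be written as
$$2R(\alpha)=1+\beta-\operatorname{dist}\big(1,\beta(2\mathbb Z+1)\big).$$
Define $G(z)=z+\lambda-\operatorname{dist}(z,\lambda(2\mathbb Z+1))$. This function is nondecreasing and 2-Lipschitz, and $G(\log P)=2R(\alpha)\log P$. Corollary 2 says
$$C=G(\log M)-2\log\frac{1+e^{-\Delta}}{1+e^{-\lambda}} .$$
Since $P\le M\le3P$, we obtain
$$-2\log2\ \le\ C-2R(\alpha)\log P\ \le\ 2\log3 .$$
So the deterministic curve approximates the Gaussian optimum within an absolute constant, uniformly in $\alpha$ and $P$.

## 9. Scope

All converses concern the model of [1]: Gaussian layers, fixed powers and single-block successive decoding. Time sharing between such schemes gives the convex hull of $\mathcal R$ and does not change $C$. Power control over time, lattice codes and sliding-window coding [4] lie outside the model. Within the model, I have not determined the optimum for a strong channel with a prescribed number of layers.

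## References

1. Y. Zhao, C. W. Tan, A. S. Avestimehr, S. N. Diggavi and G. J. Pottie, "On the sum-capacity with successive decoding in interference channels," arXiv:1103.0038. Journal version: "On the maximum achievable sum-rate with successive decoding in interference channels," *IEEE Trans. Inf. Theory* 58, 2012.
2. A. Haghi and A. K. Khandani, "Rate splitting and successive decoding for Gaussian interference channels," *IEEE Trans. Inf. Theory* 67, 2021. See also A. Haghi, *Gaussian Interference Channels: Examining the Achievable Rate Region*, Ph.D. thesis, University of Waterloo.
3. O. Fawzi and I. Savov, "Rate-splitting in the presence of multiple receivers," arXiv:1207.0543.
4. L. Wang, Y.-H. Kim, C.-Y. Chen, H. Park and E. Şaşoğlu, "Sliding-window superposition coding: two-user interference channels," arXiv:1701.02345.
5. A. S. Motahari and A. K. Khandani, "Capacity bounds for the Gaussian interference channel," *IEEE Trans. Inf. Theory* 55, 2009.
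6. H. Sato, "The capacity of the Gaussian interference channel under strong interference," *IEEE Trans. Inf. Theory* 27, 1981.
7. B. Rimoldi and R. Urbanke, "A rate-splitting approach to the Gaussian multiple-access channel," *IEEE Trans. Inf. Theory* 42, 1996.
8. D. Tse and S. Hanly, "Multiaccess fading channels, Part I," *IEEE Trans. Inf. Theory* 44, 1998.
9. J. R. Jackson, "Scheduling a production line to minimize maximum tardiness," Management Science Research Project, UCLA, 1955.
10. M. A. Maddah-Ali, H. Mahdavi-Doost and A. K. Khandani, "Optimal order of decoding for max-min fairness in $K$-user memoryless interference channels," arXiv:cs/0701118.
11. Z. Shao, M. Chen, A. S. Avestimehr and S.-Y. R. Li, "Cross-layer optimization for wireless networks with deterministic channel models," *Proc. IEEE INFOCOM*, 2010.
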